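\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Que}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Obs}[Thm]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Int}{int}

\title{Multisections from a polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Courte--Moussard--Ren--Zhou proved that every closed smooth or PL manifold has a multisection, by an induction that removes one handle at a time and relies on a bridge position theorem. We give a direct proof. The sectors are defined by explicit linear inequalities in the barycentric coordinates of a triangulation, mollified in the smooth case. They are $1$-handlebodies because a few chords of a polygon cut them into disks.
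\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
A \emph{multisection}, in the sense of Ben Aribi--Courte--Golla--Moussard \cite{BCGM}, divides a closed $n$-manifold into $n-1$ pieces. The intersection of all the pieces is a surface, and the intersection of any smaller nonempty family of them is a $1$-handlebody. For $n=3$ this is a Heegaard splitting, and for $n=4$ it is a trisection. Existence for oriented manifolds is classical when $n=3$, and was established in \cite[Theorem~4]{GK} when $n=4$ and in \cite[Theorem~7.3]{BCGM} when $n=5$. The general case is the main theorem of Courte--Moussard--Ren--Zhou, and our goal is to give a short proof of it.

\begin{Thm}[{\cite[Theorem~1.1 and \S5.4]{CMRZ}}]\label{thm:main}
Let $X$ be a closed smooth or PL manifold of dimension $n\ge2$, orientable or not. Then $X$ has an $(n-1)$-section.
\end{Thm}

The multisection can be written down. Take the barycentric subdivision of a triangulation of $X$, and color the barycenter of each $j$-simplex by $j$. For $0\le j\le n$, let $x_j$ be the sum of the barycentric coordinates of the vertices of color $j$. Put
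\begin{equation}\label{eq:f}
f_i=x_i+x_0\sin\frac{i\pi}{2n}+x_n\cos\frac{i\pi}{2n},\qquad 1\le i\le n-1.
\end{equation}
The $i$-th piece is the set where $f_i$ is the largest of these functions. In the smooth case, one first mollifies the $x_j$.

The key point is that every intersection of pieces maps naturally to a convex $(n+1)$-gon. If the $m$-th piece is not involved, we draw a fan of chords from the $m$-th side of the polygon. The preimages of the chords, and of the regions between them, are disjoint unions of cones, and these cones are disks. This exhibits the $1$-handles and the $0$-handles.

The proof in \cite{CMRZ} improves an arbitrary decomposition one handle at a time. Each step needs a bridge position theorem, which is proved by a second induction in a theory of multisections with corners. Sadykov \cite{Sad} has since recovered the PL statement from a much more general theorem, by handle trading and induction on the number of pieces. The argument here has no induction and moves no handles. Its only input beyond elementary differential and PL topology is the existence of smooth triangulations. The bridge position theorem \cite[Theorem~1.2]{CMRZ} is neither used nor reproved.

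The closest earlier construction is that of Rubinstein--Tillmann \cite{RT}, from whom we take the idea of pulling back a decomposition of a simplex by means of a vertex coloring; see also \cite{BHRT}, \cite[Lemma~3.1]{Mou} and \cite[\S5]{Sad}. In those works each color is given to a single piece. With $n-1$ pieces, this in general leaves intersections with $2$-dimensional spines, which in dimension $4$ are repaired by Pachner moves \cite{BHRT} or by stabilizations \cite{CC}. What is different in \eqref{eq:f} is that the colors $0$ and $n$ are shared by all the pieces, with weights in convex position. The central surface that results is Gagliardi's regular surface \cite{Gag}.

\medskip
Section~\ref{sec:def} contains the definitions and states Proposition~\ref{prop:preimage}, a general fact about preimages of convex polytopes. In Section~\ref{sec:multisection} we deduce Theorem~\ref{thm:main} from it. The proposition is proved in Section~\ref{sec:preimage}, which ends with the easier PL case. Section~\ref{sec:remarks} records a consequence for the genus.

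\section{Definitions}\label{sec:def}
Manifolds are compact and may have corners. They need not be connected or orientable. We use smooth language, and indicate the changes needed in the PL category. A manifold with corners is called a disk, or a $1$-handlebody, if it becomes one when its corners are smoothed.

\subsection{Multisection}
By a \emph{$1$-handlebody} we mean a manifold having a handle decomposition with all indices at most $1$.

\begin{Def}[Multisection, \cite{BCGM,CMRZ}]\label{def:multisection}
An \emph{$(n-1)$-section} of a closed $n$-manifold $X$ is a cover by subsets $X_1,\dots,X_{n-1}$ whose \emph{sectors} $X_I=\bigcap_{i\in I}X_i$, for $\emptyset\ne I\subset\{1,\dots,n-1\}$, have two properties.
\begin{enumerate}[(1)]
\item $X_I$ is a submanifold with corners of dimension $n+1-|I|$. Its stratum of codimension $k$ is the union of the $\Int X_J$ with $J\supset I$ and $|J|=|I|+k$.
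\item $X_I$ is a $1$-handlebody unless $I=\{1,\dots,n-1\}$.
\end{enumerate}
In the PL category, (1) asks that $X_I$ be a PL submanifold of that dimension with boundary $\bigcup_{J\supsetneq I}X_J$.
\end{Def}

\begin{Obs}\label{obs:cut}
Let $D\subset M$ be a two-sided, properly embedded hypersurface, transverse to the strata of $\partial M$. If $D$ and the result of cutting $M$ along $D$ are both disjoint unions of disks, then $M$ is a $1$-handlebody. Indeed, a product neighborhood of $D$ provides the $1$-handles, and its complement provides the $0$-handles.
\end{Obs}

\subsection{Folding map and linear systems}
Let $\Delta=\{x_j\ge0,\ \sum x_j=1\}\subset\R^{n+1}$ be the standard simplex, with coordinates $x_0,\dots,x_n$. By Whitehead's theorem \cite{Whi}, \cite[Theorem~10.6]{Mun}, a closed smooth $n$-manifold $X$ has a smooth triangulation. This is a homeomorphism from a finite simplicial complex onto $X$ that is a smooth embedding on each closed simplex. If $X$ is PL, take a PL triangulation instead. Let $K$ be the barycentric subdivision. Sending the barycenter of every $j$-simplex to the $j$-th vertex of $\Delta$ defines a simplicial map
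$$\Phi\colon X\to\Delta,$$
the \emph{folding map}. It takes each $n$-simplex of $K$ isomorphically onto $\Delta$.

\begin{Def}\label{def:system}
A \emph{system} $S$ is a list of equations $\lambda_1=\dots=\lambda_k=0$ and inequalities $\mu_1,\dots,\mu_l\ge0$, where the $\lambda_i$ and $\mu_j$ are linear forms on $\R^{n+1}$. Write $|S|\subset\R^{n+1}$ for its set of solutions, and let $R=|S|\cap\Delta$. We call $S$
\begin{itemize}
\item \emph{transverse} if, at each point of $R$, those of the forms $\lambda_1,\dots,\lambda_k,\mu_1,\dots,\mu_l,x_0,\dots,x_n$ that vanish there are linearly independent;
\item \emph{centered} if some point of $R$ lies on every facet of $\Delta$ that meets $R$.
\end{itemize}
\end{Def}

\begin{Prop}\label{prop:preimage}
Given finitely many transverse systems, there are smooth maps $g\colon X\to\R^{n+1}$, arbitrarily $C^0$-close to $\Phi$, such that the following holds for each given system $S$.
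\begin{enumerate}[(1)]
\item Let $p\in g^{-1}|S|$. The functions $\nu\circ g$, where $\nu$ runs over the forms of $S$ that vanish at $g(p)$, are part of a coordinate system near $p$.
\item If $S$ is centered, then $g^{-1}|S|$ is a disjoint union of disks.
\end{enumerate}
If $X$ is a PL manifold, then \textup{(1)} and \textup{(2)} hold in the PL category with $g=\Phi$.
\end{Prop}

\section{Multisections}\label{sec:multisection}
This section derives Theorem~\ref{thm:main} from Proposition~\ref{prop:preimage}. For $n=2$ one takes $X_1=X$, so let $n\ge3$. We describe each sector by a system, subdivide it along chords of a polygon, and check that the resulting systems are transverse and centered.

\subsection{The polygon}
For $1\le i\le n-1$, let $\ell_i(u,v)=u\sin\frac{i\pi}{2n}+v\cos\frac{i\pi}{2n}$. Thus \eqref{eq:f} defines the linear form $f_i=x_i+\ell_i(x_0,x_n)$ on $\R^{n+1}$. Consider the affine functions
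$$a_0=u,\qquad a_i=1-\ell_i(u,v)\quad(1\le i\le n-1),\qquad a_n=v$$
on $\R^2$, and the set $P$ where all of them are nonnegative. It is the part of the first quadrant bounded by $n-1$ distinct tangent lines to the unit circle. Hence $P$ is a convex polygon with exactly $n+1$ sides $s_j=P\cap\{a_j=0\}$, in the cyclic order $s_0,\dots,s_n$.

Let $\emptyset\ne I\subset\{1,\dots,n-1\}$ and $I^c=\{1,\dots,n-1\}\setminus I$. Pick $i_0\in I$ and put $h=f_{i_0}$. The system
$$S_I:\qquad h-f_i=0\quad(i\in I\setminus\{i_0\}),\qquad h-f_j\ge0\quad(j\in I^c)$$
says that $f_i=\max_jf_j$ for all $i\in I$. To an affine function $c=\alpha u+\beta v+\gamma$ we associate the linear form $\hat c=\alpha x_0+\beta x_n+\gamma h$. In particular,
\begin{equation}\label{eq:hat}
\hat a_0=x_0,\qquad \hat a_i=x_i+(h-f_i)\quad(1\le i\le n-1),\qquad \hat a_n=x_n.
\end{equation}
For $x\in|S_I|\cap\Delta$ we have $h(x)=\max_jf_j(x)>0$, so we may set
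$$q(x)=(x_0,x_n)/h(x).$$
Then $\hat c(x)=h(x)\,c(q(x))$, and \eqref{eq:hat} shows that $q(x)\in P$.

\subsection{The fan of chords}
Suppose that $I^c\ne\emptyset$, and choose $m\in I^c$. There are $n-2$ sides of $P$ disjoint from $s_m$. Join an interior point of each to an interior point of $s_m$, so that the $n-2$ chords obtained are pairwise disjoint. They cut $P$ into $n-1$ closed regions; see Figure~\ref{fig:fan}. Apart from $s_m$, a chord meets just one side, while a region meets just two sides and contains their common vertex. So, whether $Q$ is a chord or a region,
\begin{equation}\label{eq:star}
\text{some point $q_Q\in Q$ lies on every side other than $s_m$ that meets $Q$.}
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.7]
\draw[thick] (120:1)--(180:1)--(240:1)--(300:1)--(0:1)--(60:1);
\draw[very thick,red] (60:1)--(120:1) node[midway,above]{$s_m$};
\draw[blue] (-0.25,0.866)--(210:0.866) (0,0.866)--(270:0.866) (0.25,0.866)--(330:0.866);
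\foreach \t in {180,240,300,0} {\fill (\t:1) circle (0.035);}
\foreach \t in {210,270,330} {\fill[blue] (\t:0.866) circle (0.035);}
\end{tikzpicture}
\caption{A schematic picture of $P$ and its chords for $n=5$. The dots are the points $q_Q$.}
\label{fig:fan}
\end{figure}

Number the chords in order along $s_m$. Choose affine equations $c_1,\dots,c_{n-2}$ for them, with signs such that $c_{t+1}\ge0$ implies $c_t>0$ on $P$. Within $P$, a chord is given by $c_t=0$, and a region by one of
$$c_1\le0,\qquad c_t\ge0\ge c_{t+1},\qquad c_{n-2}\ge0.$$
For a chord or region $Q$, let $S_I(Q)$ be the system obtained by adding to $S_I$ the conditions that define $Q$, with $\hat c_t$ in place of $c_t$. Its solutions in $\Delta$ are the points $x\in|S_I|\cap\Delta$ with $q(x)\in Q$.

\subsection{Proof of the handlebody property}

\begin{Lem}\label{lem:transverse}
All the systems $S_I$ and $S_I(Q)$ are transverse.
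\end{Lem}
\begin{proof}
The forms $h-f_i$, for $i\in I\setminus\{i_0\}$, are independent, so we may work modulo them. Then $x_0$, $x_n$, $h$ and the $x_j$ with $j\in I^c$ are a basis of the linear forms. By \eqref{eq:hat}, the forms that remain to be considered are, up to sign,
$$x_i=\hat a_i\quad(i\in I\cup\{0,n\}),\qquad \hat c_t,\qquad\text{and the pairs}\quad x_j,\ \hat a_j-x_j\quad(j\in I^c).$$
Take a linear relation among those that vanish at a solution $x\in\Delta$. The basis element $x_j$ occurs only in the $j$-th pair, so the two members of this pair have the same coefficient. If that coefficient is nonzero, then both vanish at $x$, and so does their sum $\hat a_j$. We thus have a relation among the equations of the sides and chords through $q(x)$. There are at most two of these, and they lie on distinct lines. Hence the relation is trivial.
\end{proof}

\begin{Lem}\label{lem:centered}
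The systems $S_I(Q)$ are centered.
\end{Lem}
\begin{proof}
Define $y\in\R^{n+1}$ by $y_i=a_i(q_Q)$ for $i\in I\cup\{0,n\}$ and $y_j=0$ for $j\in I^c$. Then $f_i(y)=1$ for $i\in I$, and $f_j(y)=\ell_j(q_Q)\le1$ for $j\in I^c$. Hence a positive multiple of $y$ lies in $R=|S_I(Q)|\cap\Delta$. Suppose that the facet $\{x_j=0\}$ meets $R$. If $j\in I^c$, then $y_j=0$ by definition. Otherwise $j\ne m$, and $x_j=\hat a_j$ on $R$, so that $s_j$ meets $Q$. Then $y_j=a_j(q_Q)=0$ by \eqref{eq:star}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:preimage} to all the systems $S_I$ and $S_I(Q)$, and set
$$X_i=\{p\in X: f_i(g(p))\ge f_j(g(p))\text{ for all }j\}.$$
These sets cover $X$, and $X_I=g^{-1}|S_I|$. By Proposition~\ref{prop:preimage}(1), $X_I$ is a submanifold with corners of codimension $|I|-1$. A point lies in its stratum of codimension $k$ exactly when it belongs to precisely $k$ further sets $X_j$. This is condition (1) of Definition~\ref{def:multisection}.

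Now let $I^c\ne\emptyset$. For $g$ close enough to $\Phi$, compactness shows that $\hat c_{t+1}\circ g\ge0$ implies $\hat c_t\circ g>0$ on $X_I$. So the sets $g^{-1}|S_I(Q)|$, for $Q$ a chord, are disjoint, and they cut $X_I$ into the sets $g^{-1}|S_I(Q)|$, for $Q$ a region. By Proposition~\ref{prop:preimage}(1), the former are two-sided hypersurfaces transverse to the strata of $\partial X_I$. By Lemma~\ref{lem:centered} and Proposition~\ref{prop:preimage}(2), all of these sets are disjoint unions of disks. Observation~\ref{obs:cut} shows that $X_I$ is a $1$-handlebody.
\end{proof}

\section{Preimages of polytopes}\label{sec:preimage}
It remains to prove Proposition~\ref{prop:preimage}. If $S$ is centered, each component of $\Phi^{-1}|S|$ is a cone. This settles the PL case at once (Section~\ref{sbsec:PL}). In the smooth case, we check that the radial vector field of the cone survives mollification.

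\subsection{Mollifying the folding map}\label{sbsec:mollify}
For a face $\tau$ of $\Delta$, let $U_\tau\subset\Delta$ be the complement of the facets that do not contain $\tau$. Then $\Phi^{-1}(U_\tau)$ is the disjoint union of the open stars $U_\sigma$ of the simplices $\sigma$ of $K$ with $\Phi(\sigma)=\tau$.

Let $\xi$ be an affine vector field on $\Delta$ tangent to every face that contains $\tau$. Examples are the constant fields parallel to $\tau$ and the fields $x\mapsto x-b$ with $b\in\tau$. Lift $\xi$ through $\Phi$ to each simplex containing $\sigma$. Along a common face of two such simplices, both lifts are tangent to that face, so they agree as sections of $TX$. We obtain a \emph{continuous} vector field on $U_\sigma$, which we also call $\xi$. Derivatives along $\xi$ can be computed simplex by simplex; for instance, $d\Phi(\xi)=\xi\circ\Phi$.

The next lemma is an easy case of Friedrichs' lemma on mollifiers \cite{Fri}.

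\begin{Lem}\label{lem:mollify}
There are smooth maps $\Phi_\eps\colon X\to\R^{n+1}$ converging uniformly to $\Phi$ as $\eps\to0$, such that $d\Phi_\eps(\xi)\to d\Phi(\xi)$ uniformly on compact subsets of $U_\sigma$, for all $\sigma$ and $\xi$ as above.
\end{Lem}
\begin{proof}
Use a smooth partition of unity to write $\Phi$ as a finite sum of maps $\psi$, each supported in a chart. Each $\psi$ is continuous and is smooth on every simplex, so it is Lipschitz. Let $\Phi_\eps$ be the sum of the convolutions $\psi*\eta_\eps$, where $\eta_\eps$ is a standard mollifier supported in the ball of radius $\eps$. In the chart,
$$d(\psi*\eta_\eps)_p(\xi(p))=\int d\psi_y(\xi(p))\,\eta_\eps(p-y)\,dy.$$
Replacing $\xi(p)$ by $\xi(y)$ changes the integral by at most $\operatorname{Lip}(\psi)\sup_{|y-p|\le\eps}|\xi(y)-\xi(p)|$, which tends to $0$. The new integral is the mollification of the continuous function $d\psi(\xi)$, so it tends to $d\psi(\xi)$. Both limits are locally uniform.
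\end{proof}

We show that $g=\Phi_\eps$ satisfies Proposition~\ref{prop:preimage} for all small $\eps$, so we may treat one transverse system $S$ at a time. We use the notation of Definition~\ref{def:system}. By compactness, any given neighborhood of $\Phi^{-1}(R)$ contains $\Phi_\eps^{-1}|S|$ once $\eps$ is small.

\subsection{Proof of the coordinate property}\label{sbsec:coordinates}
Let $x\in R$ lie in the interior of a face $\tau$, and let $\nu_1,\dots,\nu_t$ be the forms of $S$ that vanish at $x$. By transversality, they are independent on the linear span of $\tau$. Since they vanish at $x$, there are vectors
\begin{equation}\label{eq:dual}
e_1,\dots,e_t\ \text{ parallel to }\tau\text{, with }\nu_i(e_j)=\delta_{ij}.
\end{equation}
Let $p\in\Phi^{-1}(x)$. On a fixed small neighborhood of $p$, Lemma~\ref{lem:mollify} gives $e_j(\nu_i\circ\Phi_\eps)\to\delta_{ij}$ uniformly. So, for small $\eps$, the functions $\nu_i\circ\Phi_\eps$ have independent differentials on this neighborhood, and the other inequalities of $S$ are strict on it. Finitely many such neighborhoods cover $\Phi^{-1}(R)$, and hence cover $\Phi_\eps^{-1}|S|$ for small $\eps$. This proves Proposition~\ref{prop:preimage}(1).

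\subsection{Proof of the disk property}\label{sbsec:disk}
Suppose that $S$ is also centered.

\medskip\noindent\textbf{Step 1: the center.}
Let $\tau$ be the intersection of all facets of $\Delta$ that meet $R$, or $\tau=\Delta$ if there are none. Then $R\subset U_\tau$. By hypothesis $R$ meets $\tau$, necessarily in its interior. Moving a point of $R\cap\tau$ slightly along the vectors \eqref{eq:dual}, we find $b\in R\cap\Int\tau$ with $\mu_j(b)>0$ for all $j$. Let $e_1,\dots,e_k$ be vectors \eqref{eq:dual} at $b$, so that $\lambda_i(e_j)=\delta_{ij}$, and put
$$\xi(x)=x-b-\sum_i\lambda_i(x)e_i.$$
This field is tangent to every face containing $\tau$. It satisfies $\lambda_i(\xi(x))=0$ everywhere, and $\xi(x)=x-b$ on $R$.

Fix a simplex $\sigma$ with $\Phi(\sigma)=\tau$. Identify it with $\tau$, and lift $\xi$ and the $e_i$ to $U_\sigma$. Put
$$C=U_\sigma\cap\Phi^{-1}(R),\qquad C_\eps=U_\sigma\cap\Phi_\eps^{-1}|S|.$$
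For small $\eps$, the sets $C_\eps$ are compact, and $\Phi_\eps^{-1}|S|$ is their disjoint union as $\sigma$ varies. So it suffices to prove that $C_\eps$ is a disk.

\medskip\noindent\textbf{Step 2: an estimate near the center.}
Let $N$ be the intersection of $\Int\sigma$ with $b+\operatorname{span}(e_1,\dots,e_k)$. It is a smooth $k$-dimensional submanifold of $X$. Choose smooth coordinates $(y,z)\in\R^k\times\R^{n-k}$ on $X$ near $b$ in which $N=\{z=0\}$, and put $\rho=|z|^2$.

Each $n$-simplex containing $\sigma$ has affine coordinates $(\lambda,w)\in\R^k\times\R^{n-k}$, centered at $b$, in which $N=\{w=0\}$, $e_i=\partial/\partial\lambda_i$ and $\xi=\sum w_j\,\partial/\partial w_j$. As the simplex is smoothly embedded, Taylor's formula gives $z=A(\lambda)w+O(|w|^2)$ near $b$, with $A(\lambda)$ invertible. It also gives $\xi z=z+O(|z|^2)$ and $e_iz=O(|z|)$. Hence there are a neighborhood $V$ of $b$ in $U_\sigma$ and a constant $\kappa$ such that
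\begin{equation}\label{eq:rho}
\xi\rho\ge\rho\quad\text{and}\quad|e_i\rho|\le\kappa\rho\qquad\text{on }V.
\end{equation}
Define $r=|\Phi-b|^2$ and $r_\eps=|\Phi_\eps-b|^2$ on $U_\sigma$. Fix $\delta>0$ so small that $\{r\le2\delta\}$ is a compact subset of $V$.

\medskip\noindent\textbf{Step 3: the flow.}
On a compact neighborhood of $C$ in $U_\sigma$, Lemma~\ref{lem:mollify} gives $\xi(\lambda_i\circ\Phi_\eps)\to0$ and $e_j(\lambda_i\circ\Phi_\eps)\to\delta_{ij}$ uniformly. Solving a linear system, we find continuous functions $t_{j,\eps}$, tending uniformly to $0$, such that
$$\xi_\eps=\xi+\sum_jt_{j,\eps}\,e_j$$
annihilates every $\lambda_i\circ\Phi_\eps$. Thus $\xi_\eps$ is tangent to $C_\eps$, and $d\Phi_\eps(\xi_\eps)\to d\Phi(\xi)$ uniformly. For small $\eps$, the following statements hold on $C_\eps$.
\begin{enumerate}[(a)]
\item The field $\xi_\eps$ points strictly outward along every boundary face. Indeed, at a point of $C$ where $\mu_j\circ\Phi=0$, we have $\xi(\mu_j\circ\Phi)=-\mu_j(b)<0$.
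\item Where $r_\eps\ge\delta$, we have $\xi_\eps r_\eps>0$. Indeed, $\xi r=2r$ on $C$.
\item Where $r_\eps\le\delta$, we have $\xi_\eps\rho\ge\rho/2$. This follows from \eqref{eq:rho}.
\end{enumerate}
On the ball $N\cap\{r\le2\delta\}$, the map $(\lambda_i\circ\Phi_\eps)_i$ converges in $C^1$ to the affine chart $(\lambda_i)_i$, because the $e_i$ span $TN$. So $C_\eps$ meets this ball transversely in a single point, which is close to $b$. That point is interior to $C_\eps$, and it is the only zero of $\rho$ on $C_\eps\cap\{r_\eps\le\delta\}$. Near it, $z$ is a chart on $C_\eps$. Let $B\subset C_\eps$ be a small round disk about it in this chart, and let $W=C_\eps\setminus\Int B$.

The inequalities of (a) and (b), and the inequality $\xi_\eps\rho>0$ from (c), hold strictly on compact subsets of $W$. They therefore persist when we replace $\xi_\eps$ on $W$ by a nearby smooth vector field. By (a), we may smooth the corners of $C_\eps$ so that the boundary stays transverse to this field. A trajectory in $W$ crosses the level $r_\eps=\delta$ at most once, and by (b) and (c) it spends a bounded time on either side of this level. It can enter $W$ only through $\partial B$, and can leave only through $\partial C_\eps$. So the flow identifies $W$ with $\partial B\times[0,1]$, and $C_\eps$ is a disk. This proves Proposition~\ref{prop:preimage} in the smooth category.\qed

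\subsection{PL case}\label{sbsec:PL}
Here $g=\Phi$. Let $p\in\Phi^{-1}(R)$ lie in the interior of a simplex $\sigma$, and take $\nu_i$ and $e_i$ as in \eqref{eq:dual}. Near $p$, the manifold $X$ is the product of $\sigma$ with the cone on the link of $\sigma$, and this link is a PL sphere. So there is a PL chart at $p$ in which the $e_i$ are the first $t$ coordinate directions. The function $\nu_i\circ\Phi$ is then the $i$-th coordinate plus a PL function of the last $n-t$ coordinates. It can therefore replace the $i$-th coordinate, which proves (1).

For (2), define $b$ and $C$ as in Step~1. By (1), $C$ is a PL manifold and $b$ is an interior point of it. A ray that starts from $b$ in $R$ can leave $\Delta$ only through a facet not containing $\tau$, and such facets miss $R$. So the ray first leaves $R$, and its exit point is its only point in $R$ where some $\mu_j$ vanishes. Hence $C$ is the cone from $b$ on $\partial C$. A cone neighborhood of an interior point of a PL manifold is a PL disk, by the PL invariance of links \cite[Chapter~2]{RS}.\qed

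\section{Remarks and future directions}\label{sec:remarks}
\subsection{The central surface}
For $n=3$, the form $f_1-f_2$ is positive at the vertices $1,3$ of $\Delta$ and negative at the vertices $0,2$. We recover the familiar Heegaard splitting whose handlebodies are neighborhoods of the two graphs spanned by these pairs of colors.

For any $n$, the central surface of our PL multisection consists of one copy of $P$ in each $n$-simplex. Two copies are glued along $s_j$ when their simplices share the facet opposite to the color $j$. This is the \emph{regular surface} of the colored triangulation for the cyclic order $(0,\dots,n)$. Gagliardi's \emph{regular genus} \cite{Gag} of a closed connected orientable PL manifold $X$ is the least genus of such a surface. The minimum is taken over all ways of building $X$ from copies of $\Delta$ by color-preserving gluings of facets, and over all cyclic orders of the colors.

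\begin{Cor}
A closed connected orientable PL manifold of dimension $n\ge3$ has a PL multisection whose central surface has genus equal to the regular genus of the manifold.
\end{Cor}
\begin{proof}
Take a gluing that realizes the regular genus, and relabel the colors so that the cyclic order is $(0,\dots,n)$. The gluing need not be a simplicial complex, but it has a folding map. The open star of each cell $\sigma$ is still the product of $\Int\sigma$ with an open cone on a PL sphere. Sections~\ref{sec:multisection} and~\ref{sbsec:PL} therefore apply without change.
\end{proof}

In dimension $4$, the resulting bound on the trisection genus is due to Casali--Cristofori \cite{CC}.

\subsection{Other handle bounds}
Decompositions with other numbers of pieces and other bounds on the handle indices are studied in \cite[\S7.2]{CMRZ} and \cite{Sad}. Proposition~\ref{prop:preimage} applies to any transverse linear subdivision of $\Delta$, which suggests a way to construct smooth ones.

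\begin{Que}
Which of the bounds that Sadykov realizes in the PL category can be obtained by pulling back a linear subdivision of $\Delta$?
\end{Que}

\begin{thebibliography}{CMRZ26}

\bibitem[BCGM23]{BCGM} F.~Ben Aribi, S.~Courte, M.~Golla and D.~Moussard, \emph{Multisections of higher-dimensional manifolds}, arXiv:2303.08779.

\bibitem[BHRT18]{BHRT} M.~Bell, J.~Hass, J.~H.~Rubinstein and S.~Tillmann, \emph{Computing trisections of $4$-manifolds}, Proc. Natl. Acad. Sci. USA \textbf{115} (2018); arXiv:1711.02763.

\bibitem[CC25]{CC} M.~R.~Casali and P.~Cristofori, \emph{Estimating trisection genus via gem theory}, arXiv:2504.04434.

\bibitem[CMRZ26]{CMRZ} S.~Courte, D.~Moussard, Q.~Ren and X.~Zhou, \emph{Multisections and bridge positions in arbitrary dimensions}, arXiv:2608.00460.

\bibitem[Fri44]{Fri} K.~O.~Friedrichs, \emph{The identity of weak and strong extensions of differential operators}, Trans. Amer. Math. Soc. \textbf{55} (1944), 132--151.

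\bibitem[Gag81]{Gag} C.~Gagliardi, \emph{Extending the concept of genus to dimension $n$}, Proc. Amer. Math. Soc. \textbf{81} (1981), 473--481.

\bibitem[GK16]{GK} D.~Gay and R.~Kirby, \emph{Trisecting $4$-manifolds}, Geom. Topol. \textbf{20} (2016), 3097--3132.

\bibitem[Mou23]{Mou} D.~Moussard, \emph{Multisections of surface bundles and bundles over $S^1$}, arXiv:2305.05619.

\bibitem[Mun66]{Mun} J.~R.~Munkres, \emph{Elementary differential topology}, revised edition, Ann. of Math. Studies 54, Princeton University Press, 1966.

\bibitem[RS72]{RS} C.~P.~Rourke and B.~J.~Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

\bibitem[RT20]{RT} J.~H.~Rubinstein and S.~Tillmann, \emph{Multisections of piecewise linear manifolds}, Indiana Univ. Math. J. \textbf{69} (2020).

\bibitem[Sad26]{Sad} R.~Sadykov, \emph{Universal bounds for decompositions of PL manifolds}, arXiv:2611.04095.

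\bibitem[Whi40]{Whi} J.~H.~C.~Whitehead, \emph{On $C^1$-complexes}, Ann. of Math. \textbf{41} (1940), 809--824.

\end{thebibliography}

\end{document}
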